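\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ham}{d_{\mathrm{H}}}
\newcommand{\Nht}{N_{\mathrm{ht}}}
\newcommand{\Nadv}{N_{\mathrm{adv}}}
\newcommand{\Ntest}{N_{\mathrm{test}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Unif}{Unif}

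\begin{document}
\title{Heavy-tailed Estimation is Adversarially Robust Estimation\\ plus Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In several basic estimation problems, tolerating $k$ adversarial corruptions costs the same as achieving failure probability $e^{-k}$ on heavy-tailed data. Cherapanamjeri and Lee explained this when $k$ is a constant fraction of the sample. They showed that every deterministic estimator which tolerates $\eps m$ corruptions among $m$ points fails on clean data with probability at most $2e^{-\eps^2 m}$.

We determine the relationship between the two models for all $k$. Run any robust estimator, possibly randomized, on random subsequences of $n \geq m$ points. We prove that one of its answers is acceptable except with probability $2\exp(-\Omega(\eps^2 n + \eps(n-m)))$, and that this exponent is optimal. Doubling the sample thus replaces $\eps^2$ by $\eps$. Together with a converse reduction, this characterizes heavy-tailed estimation for every problem with a metric loss. Up to constant factors in sample size and accuracy, the sample complexity at failure probability $e^{-k}$ is the sample complexity with $k$ corruptions plus that of choosing between two given candidates. In particular, optimal estimators for mean estimation, covariance estimation and linear regression transfer between the models, in both directions and over the whole range of parameters. The reductions call the given estimator $e^{O(k)}$ times, and we show that problem-independent reductions cannot avoid this. The main tool is a reverse hypercontractive inequality for the random thinning of an i.i.d.\ sample.
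\end{abstract}

\section{Introduction}

An outlier may be planted in a data set, or it may be an honest draw from a distribution with heavy tails. These two possibilities have led to two theories, whose answers are strikingly alike. For mean estimation, covariance estimation and linear regression, the optimal error with $k$ corrupted points matches the optimal error at failure probability $e^{-k}$ \cite{LM19,LM20,LM21,AZ24}.

Cherapanamjeri and Lee \cite{CL25} gave an explanation that does not depend on the problem. They proved that a deterministic estimator which tolerates $k = \eps m$ corruptions among $m$ points, with probability $9/10$, fails on clean data with probability at most $2e^{-\eps^2 m}$. The correspondence above calls for $e^{-\Omega(\eps m)}$. Their theorem therefore recovers it only for constant $\eps$, and it is vacuous for $k \leq \sqrt{m}/2$. This leaves the following question.
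\begin{quote}
\emph{Is robustness to $k$ corruptions equivalent to failure probability $e^{-\Theta(k)}$, for every $k$ and every estimation problem? If not, what separates the two?}
\end{quote}
We show that the only thing separating them is the cost of a test between two candidate answers.

\paragraph{Adversarial contamination.} In the strong version of Huber's model \cite{Hub64}, an adversary sees an i.i.d.\ sample and replaces $k$ of its points. The estimator has to succeed with constant probability.

\paragraph{Heavy-tailed model.} Here the sample is clean, and the estimator has to succeed with probability $1-\delta$. Repeating a constant-probability estimator multiplies the sample size by $\log(1/\delta)$. The aim is to make the cost additive, even when the distribution has only a few moments. As in \cite{CL25}, we use the name of the model for this high-confidence requirement, whatever the class of distributions.

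\paragraph{Relationship between the two models.} For Euclidean mean estimation, particular algorithms are known to work in both models \cite{DL22,DKP20,HLZ20}. For this problem one can also average the data within $O(\log(1/\delta))$ buckets, as these works do, and so reduce to the constant $\eps$ covered by \cite{CL25}. That device needs bucket averages to form an instance of the same problem with the same rate, which is not the case for covariance estimation or regression. For general problems, we know of no improvement on \cite{CL25}. In the opposite direction, \cite{CL25} shows that a reduction which preprocesses corrupted data and then applies a heavy-tailed mean estimator once must itself neutralize almost all of the outliers. Our reductions make many calls on subsamples. Subsampling was used by Blanc and Valiant \cite{BV24} to relate a different pair of models, adaptive and oblivious adversaries.

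\subsection{Our Contributions}

Let $\cD$ be a distribution on $\cX$, and let $G \subseteq \cZ$ be the set of answers that are acceptable for $\cD$. Estimators may be randomized. The adversary sees the sample, but not the estimator's coins. We write $\ham$ for the Hamming distance.

\begin{definition}\label{def:reliable}
An estimator $\cA: \cX^m \to \cZ$ is \emph{$(k,\delta)$-reliable} for $(\cD,G)$ if
\[
\E_{X \sim \cD^{\otimes m}} \Big[\sup_{y:\, \ham(y,X) \leq k} \P_{\cA}\{\cA(y) \notin G\}\Big] \leq \delta .
\]
It is \emph{$k$-robust} if it is $(k,1/10)$-reliable, and \emph{$\delta$-confident} if it is $(0,\delta)$-reliable. The same terms apply to a \emph{list estimator}, which outputs a finite list and fails if the list misses $G$. If $\cZ$ has a metric and $G$ is the closed ball of radius $r$ around a parameter $\theta$, we speak of \emph{error $r$}.
\end{definition}

\subsubsection{Robustness gives confidence with a linear exponent.}

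Our first result makes no assumption on the problem or on the estimator.

\begin{theorem}\label{thm:list}
Let $k \geq 1$ and $n \geq m \geq 10k$, and put
\[
\eps = k/m, \qquad \Lambda = \eps^2 n + \eps (n-m).
\]
There is a reduction, depending only on $m,n,k$, which runs an estimator $\cA: \cX^m \to \cZ$ on at most $(n/m)4^k$ subsequences of its $n$ input points and lists the answers. For every $k' \geq 0$, if $\cA$ is $(k+k')$-robust for $(\cD,G)$, then this list is $(k',\, 2e^{-\Lambda/100})$-reliable for $(\cD,G)$.
\end{theorem}

For $n=m$ and deterministic $\cA$, the list consists of the single answer $\cA(X)$. This case is the main theorem of \cite{CL25}, up to the constant in the exponent. For $n = (1+\gamma)m$ with any fixed $\gamma>0$, the exponent improves from $k^2/m$ to $\Omega(k)$. The list then has length $\delta^{-O(1)}$, where $\delta$ is the failure probability. So a union bound over the list changes $\log(1/\delta)$ by only a constant factor, and we will be able to select a single answer from it.

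\subsubsection{The two models differ by a testing problem.}

The converse reduction needs no list.

\begin{theorem}\label{thm:converse}
Let $\cZ$ be a metric space, $1 \leq k \leq m$ and $n \geq 3(m+k)$. There is a reduction on $n$ points, depending only on $m,n,k$ and the metric, which makes at most $8^k$ calls to $\cA: \cX^m \to \cZ$. If $\cA$ is $\delta$-confident for $\cD$ with error $r$, then the reduction is $(k, 8^k\delta)$-reliable for $\cD$ with error $3r$.
\end{theorem}

Now fix an estimation problem, that is, a class $\cP$ of distributions and a map $\theta$ from $\cP$ to a metric space $(\cZ,\dist)$. Each of the following is the least sample size $n \geq k$, possibly infinite, at which one procedure has the stated property for all $\cD \in \cP$.
\begin{itemize}
\item $\Nht(r,k)$: it is $e^{-k}$-confident with error $r$.
\item $\Nadv(r,k)$: it is $k$-robust with error $r$.
\item $\Ntest(r,k)$: given a clean sample and two fixed candidates more than $4r$ apart, one of which is within $r$ of $\theta(\cD)$, it picks that candidate with probability at least $1-e^{-k}$.
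\end{itemize}

\begin{theorem}\label{thm:equiv}
There are absolute constants $c,C>0$ such that, for every estimation problem, every $r>0$ and every integer $k \geq 3$,
\[
c\, \Nht(5r,k) \;\leq\; \Nadv(r,k) + \Ntest(r,k) \;\leq\; C\, \Nht(r/9,k).
\]
\end{theorem}

The testing term cannot be dropped (Example~\ref{ex:coin}). For convex problems it is the classical two-point bound. Let $\Aff(P,Q) = \int \sqrt{dP\,dQ}$ denote the Hellinger affinity.

\begin{corollary}\label{cor:convex}
Let $\cP$ be convex and dominated, and let $\theta$ be an affine map into a separable Banach space. Put $h(r) = \inf\{-\log \Aff(P,Q) : P,Q \in \cP,\ \|\theta(P)-\theta(Q)\| > 2r\}$. Then, for $k \geq 3$,
\[
c\, \Nht(10r,k) \;\leq\; \Nadv(r,k) + k/h(r) \;\leq\; C\, \Nht(r/9,k).
\]
\end{corollary}

We turn to the three applications considered in \cite{CL25}. Each has a complexity parameter $a$ and a deviation parameter $\sigma$.

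\paragraph{Mean estimation.} The data have covariance $\Sigma$, and the mean is estimated in Euclidean norm. Here $a^2 = \Tr\Sigma$ and $\sigma^2 = \|\Sigma\|$.

\paragraph{Covariance estimation.} The data are centered and satisfy $\E\langle X,v\rangle^4 \leq K^4 (v^\top \Sigma v)^2$ for all $v$. The covariance $\Sigma$ is estimated in spectral norm. Here $a^2 = \|\Sigma\| \Tr\Sigma$ and $\sigma = \|\Sigma\|$.

\paragraph{Linear regression.} We observe $X \in \R^d$ and $Y = \langle X,w^*\rangle + \zeta$. The vector $X$ is as in the previous paragraph, with $\Sigma = I$. The noise $\zeta$ is centered, independent of $X$, and has variance at most $1$. We estimate $w^*$ in Euclidean norm. Here $a^2 = d$ and $\sigma = 1$.

\medskip
In these problems, call a family of estimators \emph{adversarially optimal} if on $n$ points it is $k$-robust with error $C(a+\sigma\sqrt{k})/\sqrt{n}$ for every $1 \leq k \leq cn$. Call it \emph{heavy-tailed optimal} if it is $\delta$-confident with error $C(a+\sigma\sqrt{\log(1/\delta)})/\sqrt{n}$ for every $\delta \in [e^{-cn},1/2]$. The estimators are given $k$ or $\delta$, and the constants may depend on $K$.

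\begin{corollary}\label{cor:three}
In each of the three problems, any adversarially optimal estimator yields a heavy-tailed optimal one, using $\delta^{-O(1)}$ calls. Any heavy-tailed optimal estimator yields an adversarially optimal one, using at most $8^k$ calls. Neither reduction needs to know $a$ or $\sigma$.
\end{corollary}

The first statement was proved in \cite{CL25} for $\log(1/\delta) = \Theta(n)$. Our results also apply where the optimal rates are unknown. For mean estimation with bounded covariance, the high-confidence rate is left open in \cite{ACH26} even for $\ell_p$ norms. Whatever it is, it agrees with the adversarial rate.

\begin{corollary}\label{cor:norm}
Consider mean estimation in any norm on $\R^d$, over all distributions with covariance at most a given matrix $\Sigma$. With absolute constants, $c\,\Nht(5r,k) \leq \Nadv(r,k) \leq C\,\Nht(r/9,k)$ for all $r>0$ and $k \geq 3$.
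\end{corollary}

\subsubsection{The extra samples and calls are necessary.}

Theorem~\ref{thm:list} uses more samples and more calls than the reduction of \cite{CL25}. We show that both are needed.

\begin{definition}\label{def:bb}
Let $\cX = \cZ = [0,1]$. A \emph{black-box reduction with $q$ calls} is a randomized procedure that does not depend on $(\cD,G,\cA)$. It receives $n$ points, makes at most $q$ adaptive calls to $\cA:\cX^m \to \cZ$ on inputs of its choice, and outputs a finite list. It may also ask finitely many questions of the form ``is $z \in G$?''.
\end{definition}

The last provision gives the reduction perfect tests for free.

\begin{theorem}\label{thm:lower}
Let $n \geq m \geq 640$ and $1 \leq k \leq m/10$, and let $\eps$ and $\Lambda$ be as in Theorem~\ref{thm:list}.
\begin{enumerate}
\item[(a)] There is an estimation problem with a deterministic $k$-robust estimator on $m$ points, for which every list estimator on $n$ clean points has worst-case failure probability at least $ce^{-C\Lambda}$.
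\item[(b)] For every black-box reduction with $q \geq 2$ calls, there are $(\cD,G)$ and a deterministic $k$-robust $\cA$ for which the reduction fails on clean data with probability at least
\[
c\exp\Big(-C\Big(\eps^2 n + \frac{n-m}{m}\log q\Big)\Big).
\]
\item[(c)] For every black-box reduction with $q < \frac12 e^{km/n}$ calls and every $\delta>0$, there are $(\cD,G)$ and a deterministic $\delta$-confident $\cA$ for which the reduction is not $k$-robust.
\end{enumerate}
\end{theorem}

Suppose $n = O(m)$ and $k$ is large. By (b), reaching exponent $\Omega(k)$ takes $e^{\Omega(k)}$ calls as soon as $\eps = o(1)$. By (c), the converse always takes $e^{\Omega(k)}$ calls. So at constant $\eps$ the computational asymmetry identified in \cite{CL25} persists for reductions with many calls. In sample complexity, however, the heavy-tailed model is never the easier one, up to the constants in Theorem~\ref{thm:equiv}.

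Parts (b) and (c) do not cover reductions designed for one problem. In particular, we do not decide whether covariance estimation has a polynomial-time reduction for every $\delta$.

\paragraph{Notation.} We write $[n] = \{1,\dots,n\}$ and $\ham(x,S) = \min_{y \in S}\ham(x,y)$. Logarithms are natural unless a base is shown. Sample sizes and numbers of corruptions are integers. The constants $c,C>0$ may change from line to line, and we have not optimized them. Spaces are Polish and procedures are Borel. A set of samples may be replaced by a $\sigma$-compact subset of the same measure, which makes its Hamming neighborhoods Borel. We do this without comment.

\paragraph{Organization.} Section~\ref{sec:thin} proves the thinning inequality and Theorem~\ref{thm:list}. Section~\ref{sec:equiv} proves Theorems~\ref{thm:converse} and~\ref{thm:equiv} and the corollaries. Section~\ref{sec:hard} contains the lower bounds. Standard tools are stated in Appendix~\ref{sec:aux}.

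\section{From robustness to confidence by thinning}\label{sec:thin}

A $k$-robust estimator succeeds on the Hamming $k$-neighborhood of a set $S$ of constant measure. This observation is the starting point of \cite{CL25}. A sample can miss that neighborhood with probability $e^{-\Theta(k^2/m)}$, for instance by overrepresenting one half of the space slightly. Such a bias can be repaired by discarding points, provided there are points to spare. We show that, except with probability $e^{-\Omega(k)}$, discarding points \emph{at random} from a doubled sample repairs it with probability at least $2^{-k}$.

\subsection{A reverse hypercontractive inequality}

Fix $\rho \in (0,1)$, and let $\xi_1,\dots,\xi_n$ be independent Bernoulli$(\rho)$ variables. For $x \in \cX^n$, we say that $x_i$ is \emph{retained} if $\xi_i=1$. Let $x_\xi \in \cX^m$ consist of the first $m$ retained points. For $F:\cX^m \to (0,1]$, define
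\[
T_\rho F(x) = \E_\xi\, F(x_\xi),
\]
with the convention that $F(x_\xi)=1$ when fewer than $m$ points are retained. Put
\[
\kappa = \log_2(1+\rho), \qquad \beta = \frac{1-\kappa}{2}, \qquad \alpha = \frac{\beta}{\kappa}.
\]

\begin{theorem}\label{thm:thin}
Suppose that $F(y) \leq 2F(y')$ whenever $\ham(y,y') = 1$. Then, for every distribution $\cD$,
\[
\E_{X \sim \cD^{\otimes n}}\big[(T_\rho F(X))^{-\alpha}\big] \leq \big(\E_{Y \sim \cD^{\otimes m}}[F(Y)^\beta]\big)^{-1/\kappa}.
\]
\end{theorem}

This has the form of the reverse hypercontractive inequalities of Borell \cite{Bor82} and of Mossel, Oleszkiewicz and Sen \cite{MOS13}. Liu, van Handel and Verd\'u \cite{LHV20} used those inequalities as a substitute for Hamming blow-ups. The operators in those works resample coordinates from $\cD$, which a reduction cannot do. The operator $T_\rho$ only deletes points, and the price is the regularity assumption on $F$. We begin with a scalar inequality.

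\begin{lemma}\label{lem:scalar}
If $g$ is a random variable with $0<g \leq 2$ and $\E g^\beta = 1$, then $\E(1-\rho+\rho g)^{-\alpha} \leq 1$.
\end{lemma}
\begin{proof}
Let $\phi(u) = (1-\rho+\rho u)^{-\alpha} + (\rho/\kappa)(u^\beta-1)$. Since $\kappa(1+\alpha) = 1-\beta$,
\[
\phi'(u) = \alpha\rho\,\big[(u^\kappa)^{-1-\alpha} - (1-\rho+\rho u)^{-1-\alpha}\big].
\]
The concave function $u^\kappa - (1-\rho+\rho u)$ vanishes at $u=1$ and $u=2$. It is therefore nonpositive on $(0,1]$ and nonnegative on $[1,2]$. So $\phi$ increases on $(0,1]$ and decreases on $[1,2]$, which gives $\phi(g) \leq \phi(1) = 1$. Now take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
For a sequence $y$ of length $j \leq m$, define
\[
V(y) = \big(\E_{W \sim \cD^{\otimes(m-j)}}[F(y,W)^\beta]\big)^{1/\beta} \in (0,1].
\]
Put $g_y(x) = V(y,x)/V(y)$ if $j<m$, and $g_y(x) = 1$ if $j=m$. Then $\E_{x \sim \cD}\, g_y(x)^\beta = 1$. Integrating $F(y,x,w)^\beta \leq 2^\beta F(y,x',w)^\beta$ over $x'$ and $w$ shows that $g_y \leq 2$.

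Let $Y_t$ consist of the first $m$ retained points among $X_1,\dots,X_t$, or all of them if there are fewer. Put $Z_t = \E_\xi V(Y_t)$, which is a function of $X_1,\dots,X_t$. Averaging over $\xi_{t+1}$ gives
\[
\frac{Z_{t+1}}{Z_t} = \E_\xi\Big[\frac{V(Y_t)}{Z_t}\,\big(1-\rho+\rho\, g_{Y_t}(X_{t+1})\big)\Big].
\]
The weights $V(Y_t)/Z_t$ have mean one under $\E_\xi$ and do not depend on $X_{t+1}$. By convexity of $u \mapsto u^{-\alpha}$ and Lemma~\ref{lem:scalar},
\[
\E_{X_{t+1}}\Big[\Big(\frac{Z_{t+1}}{Z_t}\Big)^{-\alpha}\Big] \leq \E_\xi\Big[\frac{V(Y_t)}{Z_t}\;\E_{X_{t+1}}\big(1-\rho+\rho\, g_{Y_t}(X_{t+1})\big)^{-\alpha}\Big] \leq 1 .
\]
Thus $Z_t^{-\alpha}$ is a supermartingale, and $\E Z_n^{-\alpha} \leq Z_0^{-\alpha} = (\E F^\beta)^{-1/\kappa}$. Finally, $Z_n \leq T_\rho F(X)$, because $V=F$ on sequences of length $m$ and $V \leq 1$ on shorter ones.
\end{proof}

The next corollary takes the place of the isoperimetric inequality in \cite{CL25}.

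\begin{corollary}\label{cor:thin}
Let $k \geq 1$, $n = m+s$ with $9k \leq s \leq m$, and $\rho = 1-s/(2n)$. Let $\cD^{\otimes m}(S) \geq 4/5$. Write $\pi(x)$ for the probability over $\xi$ that at least $m$ points are retained and $\ham(x_\xi,S) \leq k$. Then
\[
\P_{X \sim \cD^{\otimes n}}\{\pi(X) < 2^{-k}\} \leq \tfrac32\, e^{-ks/(16m)}.
\]
\end{corollary}
\begin{proof}
Take $F(y) = 2^{-\ham(y,S)}$, so that $\E F^\beta \geq 4/5$. The number of discarded points is binomial with mean $s/2$. By the Chernoff bound, it exceeds $s$ with probability at most $e^{-s/6} \leq 2^{-k-1}$. Also, $F \leq 2^{-k-1}$ outside the $k$-neighborhood of $S$. Hence $T_\rho F \leq \pi + 2^{-k}$. Markov's inequality and Theorem~\ref{thm:thin} give
\[
\P\{\pi(X)<2^{-k}\} \leq \P\{T_\rho F(X) < 2^{1-k}\} \leq 2^{-\alpha(k-1)}\,(5/4)^{1/\kappa}.
\]
Since $\rho \geq 3/4$, we have $\kappa \geq 4/5$. Moreover,
\[
\alpha \log 2 \geq \beta\log 2 = -\tfrac12\log\Big(1-\frac{s}{4n}\Big) \geq \frac{s}{8n} \geq \frac{s}{16m}.
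\]
The claim follows from $s \leq m$ and $e^{1/16}(5/4)^{5/4} < 3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}

\begin{algorithm}[ht]
\caption{Candidate List}\label{alg:list}
\begin{algorithmic}[1]
\State \textbf{Input}: Estimator $\cA$ on $m$ points, integer $k$, points $x_1,\dots,x_n$ with $m \leq n \leq 2m$
\State $s \gets n-m$
\For{$4^k$ independent rounds}
\If{$s<9k$}
\State Add $\cA(x_1,\dots,x_m)$ to the list
\Else
\State Retain each point independently with probability $1-s/(2n)$
\State If at least $m$ points are retained, add $\cA(x_\xi)$ to the list
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Let $S$ be the set of $x \in \cX^m$ such that $\P_\cA\{\cA(y) \in G\} \geq 1/2$ whenever $\ham(y,x) \leq k+k'$. By Markov's inequality, $\cD^{\otimes m}(S) \geq 4/5$. Suppose a subsequence of the clean sample is within distance $k$ of $S$. Then the same positions of any $k'$-corruption are within distance $k+k'$ of $S$, so a call on these positions succeeds with probability at least $1/2$.

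Put $s=n-m$. When $s \leq m$ we run Algorithm~\ref{alg:list}, and in this range $\Lambda \leq \eps(2k+s)$.

\paragraph{Case 1: $s<9k$.} This is the argument of \cite{CL25}. By Theorem~\ref{thm:tal}, the first $m$ clean points are within distance $k$ of $S$ except with probability $\frac54 e^{-\eps k}$. When they are, all rounds fail with probability at most $2^{-4^k} \leq \frac12 e^{-k}$. The total is at most $2e^{-\eps k}$, and $\Lambda \leq 11\eps k$.

\paragraph{Case 2: $9k \leq s \leq m$.} If the clean sample satisfies $\pi(X) \geq 2^{-k}$, each round succeeds with probability at least $2^{-k-1}$. All rounds then fail with probability at most $\exp(-2^{k-1}) \leq e^{-k} \leq \frac12 e^{-\eps s/16}$. By Corollary~\ref{cor:thin}, the total failure probability is at most
\begin{equation}\label{eq:case2}
2e^{-\eps s/16}.
\end{equation}
This suffices, since $\Lambda \leq \frac{11}{9}\eps s$.

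\paragraph{Case 3: $s>m$.} Form $\lfloor n/(2m)\rfloor \geq n/(4m)$ disjoint groups of $2m$ points. On each group, run Algorithm~\ref{alg:list} and make one more call on the first $m$ points. Output all the answers. This takes at most $(n/m)4^k$ calls.

For a clean group $x$, let $f(x)$ be the supremum, over its $k'$-corruptions, of the probability that all its calls fail. By \eqref{eq:case2} and the robustness of $\cA$,
\[
\E f \leq \min\{2e^{-k/16},\,1/10\} \leq (2e^{-k/16})^{3/4}\,10^{-1/4} \leq e^{-3k/64}.
\]
For any corruption of the whole sample, the failure probability is at most the product of the values of $f$ on the groups. These values are independent, so the expectation of the product is at most $e^{-3\eps n/256}$. Since $\Lambda \leq 1.1\,\eps n$, the theorem follows. \qed

\section{Equivalence of the two models}\label{sec:equiv}

\subsection{Proof of Theorem~\ref{thm:converse}}

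We run $\cA$ on so many subsets that any two guesses about the location of the corruptions leave a common subset untouched. Steinke and Steinke \cite{SS25} use covering designs of this kind, with a union bound over the subsets, to estimate real-valued black-box statistics privately. Here a minimum-diameter rule handles an arbitrary metric and an unknown error $r$.

\begin{algorithm}[ht]
\caption{Consistent Blocks}\label{alg:blocks}
\begin{algorithmic}[1]
\State \textbf{Input}: Estimator $\cA$ on $m$ points, integer $k$, at least $3(m+k)$ points
\State Form $3k$ disjoint blocks of $\lceil m/k\rceil$ points each
\State For each $J \subset [3k]$ with $|J|=k$, let $z_J$ be the answer of $\cA$ on the first $m$ points of the blocks in $J$
\State Choose $I \subset [3k]$ with $|I|=2k$ that minimizes the diameter of $\{z_J : J \subset I\}$
\State \textbf{Return}: any $z_J$ with $J \subset I$
\end{algorithmic}
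\end{algorithm}

Algorithm~\ref{alg:blocks} makes $\binom{3k}{k} \leq 8^k$ calls. Fix the coins of all the calls in advance. With probability at least $1-8^k\delta$, every call would return a point within $r$ of $\theta$ if it were run on the clean sample. Assume this event, and consider any corruption of $k$ points.

Some set $I^*$ of $2k$ blocks is untouched. All $z_J$ with $J \subset I^*$ are within $r$ of $\theta$, so the minimum diameter is at most $2r$. Since $|I \cap I^*| \geq k$, there is a set $J^* \subseteq I \cap I^*$ of size $k$. The output is within $2r$ of $z_{J^*}$, and hence within $3r$ of $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:equiv}}

Boosting confidence by validating a list of candidates is classical \cite{HKLW91}, but the classical list comes from $\log(1/\delta)$ disjoint samples. Theorem~\ref{thm:list} removes this factor. To select from the list we use the tournament of Birg\'e \cite{Bir06}; see also \cite{LM19}.

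A \emph{comparison} takes two candidates and a sample from $\cD$, and names a winner. For $R \geq 2r$, call it \emph{$(r,R,\eta)$-accurate} if the following holds: whenever the candidates are more than $R$ apart and one is within $r$ of $\theta$, that one wins with probability at least $1-\eta$.

\begin{lemma}\label{lem:select}
Let $z_1,\dots,z_q$ be a fixed list that contains a point within $r$ of $\theta$. Given an $(r,R,\eta)$-accurate comparison and one sample for it, we can select an entry within $r+R$ of $\theta$ with probability at least $1-q\eta$. The selection rule does not use $r$ or $R$.
\end{lemma}
\begin{proof}
Compare each pair once, always with the same sample. The score of an entry is its largest distance to an entry that beats it, or zero if there is none. Select an entry $\widehat z$ of least score. Fix an entry $z^*$ within $r$ of $\theta$. With probability at least $1-q\eta$, its score is at most $R$, and then so is the score of $\widehat z$. Either the two entries coincide or one beats the other. In both cases $\dist(\widehat z,z^*) \leq R$.
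\end{proof}

We now prove the theorem. If a procedure fails with probability at most $e^{-k}$ and $k \geq 3$, then a majority of $21$ independent runs fail with probability at most $2^{21}e^{-11k} \leq e^{-5k}$.

For the first inequality, let $m = 10\Nadv(r,k) \geq 10k$. By ignoring points, we have a $k$-robust estimator on $m$ points with error $r$. Theorem~\ref{thm:list} with $n = 201m$ gives a list of length at most $201 \cdot 4^k$ that fails with probability at most $2e^{-2k}$. A majority vote on $21\Ntest(r,k)$ fresh points is an $(r,4r,e^{-5k})$-accurate comparison. By Lemma~\ref{lem:select}, we obtain error $5r$ except with probability
\[
2e^{-2k} + 201\cdot 4^k e^{-5k} \leq e^{-k}.
\]

For the second inequality, take an $e^{-k}$-confident estimator with error $r/9$ on $N = \Nht(r/9,k)$ points. Picking the candidate nearer to its output shows that $\Ntest(r,k) \leq N$. Next, run it on $21$ disjoint samples, and return an answer that lies within $2r/9$ of a majority of the answers, if there is one. This estimator is $e^{-5k}$-confident with error $r/3$. Since $8^ke^{-5k} \leq 1/10$, Theorem~\ref{thm:converse} gives $\Nadv(r,k) \leq 3(21N+k) \leq 66N$. \qed

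\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
For the first inequality, round the answers of the robust estimator to a countable $r$-net. Its error becomes $2r$, and only countably many tests are needed. If $\|z-z'\|>8r$, then the sets
\[
\{P \in \cP : \|\theta(P)-z\| \leq 2r\} \quad\text{and}\quad \{Q \in \cP : \|\theta(Q)-z'\| \leq 2r\}
\]
are convex, and all affinities between them are at most $e^{-h(r)}$. Theorem~\ref{thm:lecam} gives a $(2r,8r,e^{-5k})$-accurate comparison on at most $1+5k/h(r)$ points. We conclude as in the proof of Theorem~\ref{thm:equiv}.

For the second inequality, let $n = \Nht(r,k)$. An estimator with error $r$ distinguishes any $P,Q$ with $\|\theta(P)-\theta(Q)\|>2r$. So Theorem~\ref{thm:lecam} gives $2e^{-k} \geq \frac12 e^{-2nh(r)}$, and hence $k/h(r) \leq 4n \leq 4\Nht(r/9,k)$. Theorem~\ref{thm:equiv} bounds the other term.
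\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The second statement is Theorem~\ref{thm:converse} with $m = \lfloor n/6\rfloor$ and $\delta = 8^{-k}/10$.

For the first, let $m = \lfloor n/3\rfloor$, $k = \lceil 16\log(3/\delta)\rceil$ and $\eps = k/m$. By choosing $c$ small in the condition $\delta \geq e^{-cn}$, we may assume that $\eps$ is below any fixed constant. Let $r$ be the error of the given $k$-robust estimator on $m$ points. Run Algorithm~\ref{alg:list} on $2m$ points. By \eqref{eq:case2}, its list fails with probability at most $2e^{-k/16}$.

On $m$ further points, we construct an $(r,R,e^{-2k})$-accurate comparison with $R = O(r+\sigma\sqrt{\eps})$. Lemma~\ref{lem:select} then gives error $O(r+\sigma\sqrt\eps)$ except with probability $2e^{-k/16} + 4^ke^{-2k} \leq 3e^{-k/16} \leq \delta$, as required. Let $z,z'$ be the two candidates. By symmetry, we analyze only the case where $z$ is within $r$ of $\theta$.

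\emph{Mean and covariance.} Choose a linear functional $\ell$ of norm one with $\ell(z'-z) = \|z'-z\|$. For covariance estimation we may assume that the candidates are symmetric, and take $\ell(M) = \pm u^\top M u$ with $\|u\|=1$. Then $\ell(\theta)$ is the mean of $\ell(X)$, or of $\ell(XX^\top)$. The standard deviation of this variable is at most $\sigma' = \sigma$, or $\sigma' = K^2\sigma$, respectively. Estimate $\ell(\theta)$ by Lemma~\ref{lem:mom}, and let the winner be the candidate whose image under $\ell$ is nearer to the estimate. Except with probability $e^{-2k}$, the estimate is within $r+12\sigma'\sqrt\eps$ of $\ell(z)$. So we may take
\begin{equation}\label{eq:R}
R = 2r + 24\sigma'\sqrt{\eps}.
\end{equation}

\emph{Regression.} Put $\bar z = (z+z')/2$, $b = \|z'-z\|/2$ and $v = (z'-z)/(2b)$. The variable $\langle X,v\rangle(Y-\langle X,\bar z\rangle)$ has mean $\langle v,w^*-\bar z\rangle \leq r-b$. By Cauchy--Schwarz, its second moment is at most $K^4(b+r)^2+1$. Estimate its mean by Lemma~\ref{lem:mom}, and let $z$ win if and only if the estimate is negative. We may assume $24K^2\sqrt\eps \leq 1$. Except with probability $e^{-2k}$, the estimate is at most
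\[
r-b + \tfrac12(b+r) + 12\sqrt\eps .
\]
This is negative when $2b > R := 6r+48\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Let $v$ maximize $v^\top\Sigma v$ over the dual unit ball, and call the maximum $\sigma^2$. We may assume $\sigma>0$. The comparison behind \eqref{eq:R} works in any norm, so $\Ntest(r,k) \leq Ck(1+\sigma^2/r^2)$. Since $\Nadv \geq k$, by Theorem~\ref{thm:equiv} it suffices to show that $n = \Nadv(r,k)$ is at least $k\sigma^2/(8r^2)$.

The vector $u = \Sigma v/\sigma$ satisfies $uu^\top \preceq \Sigma$ and $\|u\| \geq \sigma$. Put $p = k/(2n)$. Let $X = u/\sqrt p$ with probability $p$, and $X=0$ otherwise. This distribution is in the class, and its mean has norm at least $\sigma\sqrt p$. With probability at least $1/2$, at most $k$ sample points are nonzero, and the adversary can make the whole sample zero. The point mass at $0$ is also in the class, so on this input the estimator answers within $r$ of $0$ with probability at least $9/10$. Robustness therefore forces $\sigma\sqrt p \leq 2r$.
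\end{proof}

\section{Hard estimators}\label{sec:hard}

In this section we prove Theorem~\ref{thm:lower}. In each construction some sample points are \emph{marked}, and the answer can be found only from sufficiently many marked points. Throughout, $s = n-m$.

\subsection{Proof that the exponent is optimal}

We prove part (a). Let $p \leq 1/2$ be chosen below, and put $t = \lceil mp-2k-4\sqrt{mp}\,\rceil$. Our choices will give $t \geq 1$. The parameter is a real polynomial $f$ of degree less than $t$, which must be recovered exactly. With probability $p$, a sample point is marked and equals $(u,f(u))$, with $u$ uniform on $[0,1]$. Otherwise it is a blank symbol.

Let $\cA$ return a polynomial of degree less than $t$ that passes through $t+k$ input points with distinct first coordinates, if there is one. By Chebyshev's inequality, $m$ clean points include at least $t+2k$ marked ones with probability at least $15/16$. In that event $f$ still qualifies after $k$ corruptions. Any qualifying polynomial agrees with $f$ at $t$ points, and so equals $f$. Thus $\cA$ is $k$-robust.

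Now give $f$ independent Gaussian coefficients. If fewer than $t$ of $n$ points are marked, the posterior of $f$ has no atoms, and every finite list misses $f$ almost surely. It remains to bound the probability of this event from below.

\paragraph{Case 1: $m<64(s+2k)$.} Take $p = (4k+64)/m \leq 1/2$, so that $t \geq mp/2-2k>0$. No point is marked with probability $(1-p)^n \geq e^{-2pn} \geq e^{-136\eps n}$. Since $n \leq 65s+128k$, we have $\eps n \leq 128\Lambda$.

\paragraph{Case 2: $m \geq 64(s+2k)$.} Take $p = k/(s+2k)$, so that $mp \geq 64k$. Define $p'$ by $np' = mp-2k-6\sqrt{mp}$, which is positive. If points are marked with probability $p'$, then by Chebyshev's inequality fewer than $t$ are marked with probability at least $3/4$. Moreover,
\[
\frac{n(p-p')^2}{p(1-p)} \leq \frac{2(sp+2k+6\sqrt{mp})^2}{mp} \leq 6\Big(\frac{s^2p}{m} + \frac{4k^2}{mp} + 36\Big) \leq 48\Lambda+216 .
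\]
Lemma~\ref{lem:change} completes the proof. \qed

\subsection{How many calls are needed?}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Draw $\theta$ and the $M$ elements of a set $U$ independently and uniformly from $[0,1]$, where $M$ is large. Let $G = \{\theta\}$ and $\cD = \frac12\Unif(U)+\frac12\Unif([0,1])$. A sample point is marked if it comes from the first component. Put $t = m/2-k-2\sqrt m>0$. Let $\cA(y) = \theta$ if $y$ contains at least $t$ distinct elements of $U$, and $\cA(y)=0$ otherwise. By Chebyshev's inequality, $\cA$ is $(k,\,1/16+m^2/M)$-reliable, and hence $k$-robust.

At a cost of $n^2/M$ in total variation, we may draw the marked points from $U$ without replacement. After averaging over $U$, the sample $X$ is then uniform on $[0,1]^n$ and independent of the marks and of $\theta$.

Consider the \emph{null run} of the reduction, in which every call is answered by $0$ and every question by ``no''. It is determined by $X$ and the reduction's coins. Almost surely, it never mentions $\theta$ or an element of $U$ outside the sample. Let $I_j \subseteq [n]$ index the sample points that occur in its $j$th call, enlarged to a set of size $m$ by a fixed rule. Let $E$ be the event that every $I_j$ contains fewer than $t$ marks. On $E$, the real run coincides with the null run and fails. We condition on $X$ and the coins, which fixes $I_1,\dots,I_q$.

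Put $s' = \min\{s,m\}$ and
\[
w = \sqrt{s'\log(4q)}, \qquad \Delta = k+4\sqrt m+w, \qquad p' = \max\{0,\ 1/2-\Delta/m\}.
\]
We claim that $E$ has probability at least $1/2$ when points are marked with probability $p'$. This is clear if $p'=0$. Otherwise $mp'+\sqrt{2m}+w<t$, and there are two cases.
\begin{itemize}
\item If $s \geq m$, then by Hoeffding's inequality and a union bound, every $I_j$ has at most $mp'+w$ marks with probability at least $3/4$.
\item If $s<m$, then in the same way every $[n]\setminus I_j$ has at least $sp'-w$ marks with probability at least $3/4$. By Chebyshev's inequality, there are at most $np'+\sqrt{2m}$ marks in total with probability at least $3/4$. When both events hold, every $I_j$ has at most $mp'+\sqrt{2m}+w$ marks.
\end{itemize}
This proves the claim. By Lemma~\ref{lem:change}, the true probability of $E$ is at least $\frac14\exp(-4n\Delta^2/m^2)$. Since $ns' \leq 2sm$,
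\[
\frac{4n\Delta^2}{m^2} \leq 12\Big(\eps^2 n + 16\Big(1+\frac sm\Big) + \frac{2s}{m}\log(4q)\Big).
\]
Take $M$ so large that $n^2/M$ is less than half of our lower bound on $\P(E)$. The theorem's bound then holds on average over $(\theta,U)$, and so for some fixed choice.
\end{proof}

For deterministic estimators and $n \leq 2m$, parts (a) and (b) determine the whole trade-off. Given $q \geq 5$ calls, spend one on the first $m$ points. Then run Algorithm~\ref{alg:list} with $\min\{k,\lfloor\log_4(q-1)\rfloor\}$ in place of $k$. By Theorems~\ref{thm:tal} and~\ref{thm:list}, this achieves a failure exponent of order
\[
\eps^2 n + \frac{n-m}{m}\min\{k,\log q\},
\]
which matches the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
This is a covering argument, like the query lower bound in \cite{SS25}. Take $\theta,U,G$ as above and $\cD = \Unif(U)$. Let $\cA(y)=\theta$ if $y$ consists of $m$ distinct elements of $U$, and $\cA(y)=0$ otherwise. This estimator is $\delta$-confident once $M \geq m^2/\delta$.

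The adversary replaces a uniformly random set $B$ of $k$ positions by fresh uniform points. Up to an error of $n^2/M$ in total variation, the corrupted sample is uniform on $[0,1]^n$ and independent of $B$. Define the null run and the sets $I_j$ as before. The reduction fails unless some $I_j$ avoids $B$, and each $I_j$ does so with probability at most $(1-m/n)^k$. On average over $(\theta,U)$, it therefore succeeds with probability at most $qe^{-km/n}+n^2/M$. This is less than $9/10$ for large $M$.
\end{proof}

\subsection{Two examples}

The first example shows that, without a test, a single answer cannot achieve the exponent of Theorem~\ref{thm:list}.

\begin{example}\label{ex:coin}
Let $2\sqrt m \leq k \leq m/10$ and $\eps=k/m$. The task is to decide whether a coin has bias $1/2+2\eps$ or $1/2-2\eps$. By Chebyshev's inequality, the majority of $m$ flips is $k$-robust. By Theorem~\ref{thm:lecam}, every rule based on $n$ flips errs on one of the two coins with probability at least $\frac14(1-16\eps^2)^n$. Failure probability $e^{-k}$ therefore needs $n = \Omega(m/\eps)$.
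\end{example}

The second shows that for small $\eps$ the robust estimator cannot simply be used as it is, even for mean estimation.

\begin{example}
Let $m \geq 100$ be even and $k = \eps m \leq m/10$. Let $\cA_0$ be a $(k,1/20)$-reliable mean estimator with optimal error, such as the trimmed mean \cite{LM21} when $\eps$ is small. Count the points with positive first coordinate in each half of the sample, and let $W$ be the difference of the two counts. Let $\cA$ return a fixed distant point if $W>k+3\sqrt m$, and follow $\cA_0$ otherwise.

Under every distribution, $W$ has mean zero and variance at most $m/4$. Corruptions change it by at most $k$. So $\cA$ is $(k,\,1/20+1/36)$-reliable, and hence $k$-robust, with optimal error. For standard Gaussian data, however, $W+m/2$ is Binomial$(m,1/2)$. Lemma~\ref{lem:change} with $p' = 1/2+(k+4\sqrt m)/m$ shows that $\cA$ returns the distant point with probability at least $ce^{-8\eps^2m}$.
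\end{example}

\begin{thebibliography}{HKLW91}

\bibitem[ACH+26]{ACH26} I.~Aden-Ali, Y.~Cherapanamjeri, M.~M.~H{\o}gsgaard, K.~G.~Larsen, and N.~Zhivotovskiy. Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176, 2026.

\bibitem[AZ24]{AZ24} P.~Abdalla and N.~Zhivotovskiy. Covariance estimation: Optimal dimension-free guarantees for adversarial corruption and heavy tails. \emph{J. Eur. Math. Soc.}, 2024.

\bibitem[Bir06]{Bir06} L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:273--325, 2006.

\bibitem[Bor82]{Bor82} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.}, 180:225--234, 1982.

\bibitem[BV24]{BV24} G.~Blanc and G.~Valiant. Adaptive and oblivious statistical adversaries are equivalent. arXiv:2410.13548, 2024.

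\bibitem[CL25]{CL25} Y.~Cherapanamjeri and D.~Lee. Heavy-tailed contamination is easier than adversarial contamination. arXiv:2411.15306. Published as \emph{Heavy-tailed estimation is easier than adversarial contamination}, COLT 2025, PMLR 291:1154--1184.

\bibitem[DKP20]{DKP20} I.~Diakonikolas, D.~M.~Kane, and A.~Pensia. Outlier robust mean estimation with subgaussian rates via stability. In \emph{NeurIPS}, 2020.

\bibitem[DL22]{DL22} J.~Depersin and G.~Lecu\'e. Robust sub-Gaussian estimation of a mean vector in nearly linear time. \emph{Ann. Statist.}, 50:511--536, 2022.

\bibitem[HKLW91]{HKLW91} D.~Haussler, M.~Kearns, N.~Littlestone, and M.~K.~Warmuth. Equivalence of models for polynomial learnability. \emph{Inform. and Comput.}, 95:129--161, 1991.

\bibitem[HLZ20]{HLZ20} S.~B.~Hopkins, J.~Li, and F.~Zhang. Robust and heavy-tailed mean estimation made simple, via regret minimization. In \emph{NeurIPS}, 2020.

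\bibitem[Hub64]{Hub64} P.~J.~Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 35:73--101, 1964.

\bibitem[LC86]{LC86} L.~Le~Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem[LHV20]{LHV20} J.~Liu, R.~van Handel, and S.~Verd\'u. Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.}, 2:103--163, 2020.

\bibitem[LM19]{LM19} G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 47:783--794, 2019.

\bibitem[LM20]{LM20} G.~Lugosi and S.~Mendelson. Risk minimization by median-of-means tournaments. \emph{J. Eur. Math. Soc.}, 22:925--965, 2020.

\bibitem[LM21]{LM21} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49:393--410, 2021.

\bibitem[MOS13]{MOS13} E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.}, 23:1062--1097, 2013.

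\bibitem[SS25]{SS25} G.~F.~Steinke and T.~Steinke. Privately estimating black-box statistics. arXiv preprint, 2025.

\bibitem[Tal95]{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81:73--205, 1995.

\end{thebibliography}

\appendix
\section{Auxiliary Technical Results}\label{sec:aux}

\begin{theorem}[{\cite[Proposition 2.1.1]{Tal95}}]\label{thm:tal}
If $X \sim \cD^{\otimes m}$, $S \subseteq \cX^m$ and $k \geq 0$, then
\[
\P\{X \in S\}\;\P\{\ham(X,S) \geq k\} \leq e^{-k^2/m}.
\]
\end{theorem}

\begin{theorem}[{\cite[Chapter 16]{LC86}}]\label{thm:lecam}
Let $\cP_0,\cP_1$ be convex sets of distributions with a common dominating measure. There is a randomized test on $n$ i.i.d.\ points whose error probability under every member of $\cP_0 \cup \cP_1$ is at most $\sup_{P \in \cP_0,\, Q \in \cP_1}\Aff(P,Q)^n$. Conversely, the two error probabilities of any test between $P^{\otimes n}$ and $Q^{\otimes n}$ sum to at least $\frac12\Aff(P,Q)^{2n}$.
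\end{theorem}

\begin{lemma}[Median of means]\label{lem:mom}
Take $m \geq 16k$ i.i.d.\ real variables with variance at most $\sigma^2$, and form $16k$ blocks of size $\lfloor m/(16k)\rfloor$. With probability at least $1-e^{-2k}$, the median of the block averages is within $12\sigma\sqrt{k/m}$ of the mean.
\end{lemma}
\begin{proof}
Each block has at least $m/(32k)$ points. By Chebyshev's inequality, its average misses this interval with probability at most $1/4$. By Hoeffding's inequality, at least half of the blocks miss it with probability at most $e^{-2k}$.
\end{proof}

\begin{lemma}[Change of measure]\label{lem:change}
Let $\P_p$ be the law of $n$ independent Bernoulli$(p)$ variables. For $p \in (0,1)$, $p' \in [0,1]$ and every event $E$,
\[
\P_p(E) \geq \P_{p'}(E)^2\exp\Big(-\frac{n(p-p')^2}{p(1-p)}\Big).
\]
\end{lemma}
\begin{proof}
The likelihood ratio $L = d\P_{p'}/d\P_p$ satisfies $\E_p L^2 = \big(1+\frac{(p-p')^2}{p(1-p)}\big)^n$. By Cauchy--Schwarz, $\P_{p'}(E)^2 \leq \P_p(E)\,\E_pL^2$.
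\end{proof}

\end{document}
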